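# A short proof that the Cleary–Riley group has unbounded dead-end depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cleary and Riley gave the first finitely presented group with unbounded dead-end depth. We give a short, self-contained proof of their theorem, for the same group and generating set. It rests on the fact that any polynomials of degrees $0,1,\dots,m$ form a basis for the polynomials of degree at most $m$. A separate final section gives a closed formula for word length and the exact depth of the Cleary–Riley dead ends.

## 1. Introduction

Write $g^h=h^{-1}gh$, and let
$$G=\langle\, a,s,t \mid a^2=1,\ [a,a^t]=1,\ [s,t]=1,\ a^s=aa^t\,\rangle,$$
$$\mathcal A=\{a,\ s,\ t,\ at,\ ta,\ ata,\ as,\ sa,\ asa\}.$$
Let $|g|$ be word length with respect to $\mathcal A$, and let $B(r)=\{g\in G:|g|\le r\}$. The *dead-end depth* of $g$ is the distance from $g$ to the complement of $B(|g|)$.

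**Theorem 1** (Cleary–Riley [3]). *For every $n\ge1$, the element $g_n=a^{s^{-n}}a^{t^{-n}}a^{t^{n}}$ has length $6n$ and depth greater than $n$. Hence the finitely presented group $G$ has unbounded dead-end depth with respect to $\mathcal A$.*

**Previous work.** Cleary and Taback [4] proved unbounded depth for the lamplighter group, which is not finitely presentable.

The only earlier proof of Theorem 1 that I know is the corrected proof in [3]. It builds an action of $G$ in which signals travel through a grid by three different rules. Its upper bound on length uses four routes and a lemma on trapezoids made from Pascal's triangle mod 2. Its lower bound uses path modifications and a case analysis of the order in which three lines are visited.

Stein and Taback [7] proved unbounded depth for the Diestel–Leader groups, which include $G$. They use a different generating set, and first establish a min–max formula for word length by a lengthy case analysis.

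Warshall [8] gave a short proof that another finitely presented group, the Heisenberg group, has unbounded depth. His lower bound on depth has the order of the square root of the length. He later treated all finite generating sets of that group [9]. These results do not apply to $G$.

**What is new.** We keep the elements $g_n$ of [3], its reading of words as lattice walks, and its plan of matching two bounds at $6n$. Both bounds get new proofs of a few lines.

- For the upper bound, only the *degrees* of the monomials visited inside a triangle matter. This makes the problem one-dimensional. As in the ordinary lamplighter group [4], it suffices to visit one end of an interval and then the other. No trapezoid lemma or rule for choosing lamps is needed.
- For the lower bound, we count horizontal and vertical steps separately. There are no cases.

We also replace the signal model by the standard affine model, which goes back to Baumslag [2] (see also [1]). Sections 2 and 3 are the whole proof, including the verification of that model. They rely on no cited result.

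## 2. Words as walks

Work in the field $\mathbb F_2(x)$ and put $y=1+x$. The *monomials* $x^iy^j$, for $i,j\in\mathbb Z$, are distinct, so we identify them with the points $(i,j)$ of the square grid. The *degree* of $x^iy^j$ is $i+j$. A *walk* is a sequence of monomials in which each step multiplies by $x^{\pm1}$ (a horizontal step) or by $y^{\pm1}$ (a vertical step). Its *span* is the $\mathbb F_2$-span of its vertices.

The pairs $(f,u)$, with $f\in\mathbb F_2(x)$ and $u$ a monomial, form a group under
$$(f,u)(f',u')=(f+uf',\,uu').$$

**Lemma 2.** *The assignment $a\mapsto(1,1)$, $t\mapsto(0,x^{-1})$, $s\mapsto(0,y^{-1})$ embeds $G$ in this group.*

*Proof* (Baumslag's argument). We have $a^{t^is^j}\mapsto(x^iy^j,1)$, so the four relations hold.

Put $a_i=a^{t^i}$, so that $a_i^s=a_ia_{i+1}$. Suppose that $a_i$ and $a_j$ commute whenever $|i-j|\le k$, as they do for $k=1$. Then
$$1=[a_0,a_k]^s=[a_0a_1,\,a_ka_{k+1}]=[a_0,a_{k+1}],$$
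because $a_1$ and $a_k$ commute with all four factors. Conjugating by powers of $t$ and inducting, we see that all the involutions $a_i$ commute. The $x^i$ are linearly independent, so the map is injective on $N=\langle a_i:i\in\mathbb Z\rangle$.

Every element of $G$ has the form $w\,t^ps^q$, where $w$ is a product of conjugates $a_i^{s^j}$. If it lies in the kernel, then $p=q=0$. Since $N^s\subseteq N$, a large power of $s$ conjugates $w$ into $N$. Hence $w=1$. ∎

From now on we identify $G$ with its image.

**Lemma 3.** *Let $\ell\ge1$. Then $(f,u)\in B(\ell)$ if and only if $f$ lies in the span of some walk of length at most $\ell$ from $1$ to $u$.*

*Proof.* The set $\mathcal A\cup\mathcal A^{-1}$ consists of $a$ and all the elements $a^{\varepsilon}(0,z)a^{\delta}$ with $\varepsilon,\delta\in\{0,1\}$ and $z\in\{x^{\pm1},y^{\pm1}\}$. So $B(\ell)$ consists exactly of the products
$$a^{\varepsilon_0}(0,z_1)a^{\varepsilon_1}\cdots(0,z_k)a^{\varepsilon_k}=\Big(\sum_{r=0}^k\varepsilon_ru_r,\ u_k\Big),\qquad 0\le k\le\ell,$$
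where $u_0=1$ and $u_r=z_1\cdots z_r$. ∎

## 3. Proof of Theorem 1

We have $g_n=(f_n,1)$, where $f_n=y^{-n}+x^{-n}+x^n$. Consider the triangle
$$T=\{x^iy^j:\ i\ge-n,\ j\ge-n,\ i+j\le n\},$$
with corner $c=x^{-n}y^{-n}$, and the vector space
$$V=\{cP:\ P\in\mathbb F_2[x],\ \deg P\le3n\}.$$
Then $T\subseteq V$, and so $f_n\in V$.

**Step 1: $V\times T\subseteq B(6n)$.** A *ladder* is a walk of length $3n$ that starts at $c$ and multiplies by $x$ or $y$ at each step. It climbs from degree $-2n$ to degree $n$, and every point of $T$ lies on a ladder. The vertices of a ladder are $c$ times polynomials of degrees $0,1,\dots,3n$. Therefore **every ladder spans $V$**.

Let $u\in T$ have degree $d$. By Lemma 3, it suffices to walk from $1$ to $u$ in at most $6n$ steps, traversing a whole ladder on the way.

If $d\ge0$, descend from $1$ to $c$, climb a whole ladder through $u$, and descend to $u$. This takes $2n+3n+(n-d)\le6n$ steps.

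If $d<0$, climb from $1$ to the top of a ladder, descend that ladder to $c$, and climb to $u$. This takes $n+3n+(2n+d)\le6n$ steps.

**Step 2: $|g_n|\ge6n$.** Take any closed walk whose span contains $f_n$. The function $f_n$ has poles of order $n$ at $x=0$, $x=1$ and $x=\infty$, and a sum cannot have a pole of higher order than all its terms. So the walk has a vertex with $i\le-n$, a vertex with $j\le-n$, and a vertex $(I,J)$ with $I+J\ge n$.

Being closed, the walk makes at least $2(I+n)$ horizontal steps and at least $2(J+n)$ vertical steps. Its length is therefore at least $6n$, and Lemma 3 gives the claim.

**Step 3: conclusion.** A walk of length at most $n$ from $1$ stays in $T$, so $B(n)\subseteq V\times T$ by Lemma 3. Since $g_n(f,u)=(f_n+f,u)$ and $f_n\in V$, Step 1 gives
$$g_nB(n)\subseteq V\times T\subseteq B(6n).$$
With Step 2, this shows that $|g_n|=6n$ and that $g_n$ has depth greater than $n$. ∎

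## 4. A complement: exact length and exact depth

This section is not needed for Theorem 1. It shows that the same method gives sharp results, which I have not seen stated for $(G,\mathcal A)$.

Let $\nu_0(f)$, $\nu_1(f)$, $\nu_\infty(f)$ be the orders of the poles of $f$ at $0$, $1$, $\infty$, taken to be $0$ where there is no pole. Write $p^+=\max(p,0)$. For the monomial $x^iy^j$, these orders are $(-i)^+$, $(-j)^+$ and $(i+j)^+$.

**Theorem 4.** *Let $g=(f,x^py^q)\in G$ with $g\ne a$, and put*
$$\alpha=\max(\nu_0(f),-p),\qquad\beta=\max(\nu_1(f),-q),\qquad\gamma=\max(\nu_\infty(f),\,p^++q^+).$$
*Then $|g|=2(\alpha+\beta+\gamma)-|p|-|q|$.*

*Proof.* Since $g\neq a$, Lemma 3 shows that $|g|$ is the least length of a walk from $1$ to $x^py^q$ whose span contains $f$.

*Lower bound.* Let $[-\alpha',I]\times[-\beta',J]$ be the bounding rectangle of such a walk. It contains $(0,0)$ and $(p,q)$. Together with a comparison of poles, this gives $\alpha'\ge\alpha$, $\beta'\ge\beta$ and $I+J\ge\gamma$. The walk can be closed up with $|p|+|q|$ more steps, and it then has length at least $2(\alpha'+I)+2(\beta'+J)\ge2(\alpha+\beta+\gamma)$.

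*Upper bound.* Choose integers $I\ge p^+$ and $J\ge q^+$ with $I+J=\gamma$. Move the horizontal coordinate along $0\to-\alpha\to I\to p$ if $p\ge0$, and along $0\to I\to-\alpha\to p$ otherwise. This takes $2(\alpha+I)-|p|$ steps. Move the vertical coordinate in the same way, using $\beta,J,q$. Interleave the two motions so that the walk passes through $(I,J)$. The resulting walk has the required length, and the largest values of $\nu_0,\nu_1,\nu_\infty$ on its vertices are $\alpha,\beta,\gamma$.

By Lemma 3, $f$ has no poles outside $\{0,1,\infty\}$. So $f$ and all the vertices lie in
$$L=\{x^{-\alpha}y^{-\beta}P:\ P\in\mathbb F_2[x],\ \deg P\le\alpha+\beta+\gamma\},$$
which has dimension $\alpha+\beta+\gamma+1$.

Each step raises at most one of the three pole orders, and raises it by at most $1$. So there are $\alpha+\beta+\gamma$ steps at which some pole order exceeds all its earlier values. The vertex reached at such a step is outside the span of the earlier vertices. Together with the initial vertex $1$, these vertices form a basis of $L$. Hence the span of the walk contains $f$. ∎

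The last paragraph is a linear-algebra relative of the triangle filling process studied by Salo and Schabanel [6].

**Corollary 5.** *The depth of $g_n$ is exactly $2n+1$. Moreover, every path in the Cayley graph from $g_n$ to the complement of $B(6n)$ meets $B(5n)$.*

*Proof.* If $f\in V$ and $|p|+|q|\le n$, then $\alpha,\beta,\gamma\le n$. Hence
$$|(f,x^py^q)|\le6n-|p|-|q|,$$
and this inequality also holds for the exceptional element $a$.

Follow a path from $g_n$, writing its current vertex as $(f,u)$ with $u=x^py^q$. Each edge moves $u$ by at most one step, and adds to $f$ a linear combination of the old and new values of $u$. So, up to and including the first time that $|p|+|q|=n$, we have $f\in V$ and the path stays in $B(6n)$.

A path that leaves $B(6n)$ must therefore first reach $|p|+|q|=n$. This takes at least $n$ steps and puts it in $B(5n)$. It then needs at least $n+1$ further steps, so the depth is at least $2n+1$.

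Conversely, Theorem 4 shows that $g_nt^{-(2n+1)}=(f_n,x^{2n+1})$ has length $2(4n+1)-(2n+1)=6n+1$. ∎

Thus $(G,\mathcal A)$ has unbounded *strong depth* in the sense of Lehnert [5], also called *retreat depth*. In contrast, the Heisenberg group has bounded retreat depth for every finite generating set [9].
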